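\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\vecspan}{\operatorname{span}}

\title{Osculating Spaces and Sublevel Estimates for Form-Valued Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Gressman's uniform integrability theorem for decomposable $p$-forms with a block decomposition. The integrand is bounded pointwise by the Jacobian of a single bounded map, made up of orthogonal projections onto osculating spaces, and the area formula and B\'ezout's theorem then bound the integral. No iterated construction of vector fields is needed. The original proof uses Nash regularity of the block decomposition, a hypothesis missing from the printed statement. An example shows that the statement is false without some such hypothesis, and the theorem is proved here under a weaker one than the original argument requires.
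\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega \subset \R^d$ be open, let $V$ be a real vector space of dimension $q$ with a fixed determinant, and let $u(t) = u^1(t) \wedge \cdots \wedge u^p(t)$ be a nonvanishing wedge product of smooth functions $u^i : \Omega \to V^*$, where $1 \leq p \leq q$. Each basis $\omega = (\omega^1,\ldots,\omega^q)$ of $V$ determines a norm
\[ \|u(t)\|_\omega^2 := \sum_{j_1 < \cdots < j_p} \left| \det \left[ u^i(t) \cdot \omega^{j_k} \right]_{i,k=1}^p \right|^2 . \]
The problem considered here is to bound weighted integrals of negative powers of $\|u(t)\|_\omega$ uniformly over all bases with $|\det \omega| = 1$. Such integrals govern the $L^p$-improving properties of Radon-like transforms through the testing condition of \cite{testing}. Bounds for them are relatives of the uniform sublevel set estimates of Carbery, Christ, and Wright \cite{ccw} and Phong, Stein, and Sturm \cite{pss}.

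Gressman \cite{G} found a general local condition which implies such bounds. His proof rests on the geometric differential inequalities of \cite{oberlin,curvature}. These construct one generation of vector fields for each order of differentiation, passing to a smaller set at every stage. The proof also uses a multiparameter form of those inequalities, frames with bounded coefficients, and an identity for sums of squares of minors. The argument below needs none of these. The derivatives which appear in Gressman's condition factor as products of \emph{first} derivatives of orthogonal projections, so one linear change of coordinates at each point controls all orders at once.

Both ingredients have precedents. The recursive description of higher fundamental forms by derivatives of osculating spaces is classical and, for curves, amounts to the Frenet equations; see Griffiths and Harris \cite{gh}, De Poi and Ilardi \cite{dpi}, and Mallavibarrena and Piene \cite{mp}. Lemma \ref{chain} is a Euclidean form of that principle. Bounding the integral of a Jacobian by counting preimages is standard, and it also underlies the vector field construction of \cite{oberlin,curvature}. Closest to the present approach is work of Rose \cite[Proposition 2.13]{rose}, who controls testing integrals for hypersurfaces ($p=1$, with first derivatives only) by the volume of the graph of a Gauss map. The contribution here is the pointwise inequality of Proposition \ref{pointwise}, which applies to every $p$ and to derivatives of all orders.

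\subsection{Main Result}

The following notions are those of \cite{G}, with lighter indexing. A family $S(t)$ of $r$-dimensional subspaces of $V$ or $V^*$ is \emph{smooth} if it is locally represented by a smooth, nonvanishing, decomposable $r$-vector $s(t)$, called a \emph{local parametrization}. Write $U_0(t)$ for the span of $u^1(t),\ldots,u^p(t)$ and $\iota$ for the interior product.

\begin{definition}
A block decomposition of $(U_0,V)$ consists of strictly decreasing smooth families of nonzero subspaces
\[ U_0(t) \supset \cdots \supset U_{m_*}(t), \qquad V = V_0(t) \supset \cdots \supset V_m(t), \]
and integers $D_{ij} \geq 0$, nondecreasing in $i$ and in $j$, with the following property. Near each point, $U_i$ and $V_j$ have local parametrizations $u_i$ and $v_j$ such that
\begin{equation} \iota_{\xi} \, \partial^\gamma v_j(t) = 0, \quad \iota_{x} \, \partial^\gamma u_i(t) = 0 \qquad \text{for } \xi \in U_i(t), \ x \in V_j(t), \ |\gamma| < D_{ij}. \label{block} \end{equation}
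\end{definition}

\begin{definition}
Adapted factorizations near $t$ are smooth frames $\bar u^1,\ldots,\bar u^p$ of $U_0$ and $\bar v^1,\ldots,\bar v^q$ of $V$, defined near $t$, together with levels $i(a)$ and $j(b)$, such that
\begin{gather*}
U_i = \vecspan \{ \bar u^a : i(a) \geq i \}, \qquad V_j = \vecspan \{ \bar v^b : j(b) \geq j \}, \\
\bar u^1 \wedge \cdots \wedge \bar u^p = \pm u, \qquad \det (\bar v^1,\ldots,\bar v^q) = \pm 1.
\end{gather*}
\end{definition}

Given adapted factorizations and an invertible $d \times d$ matrix $M$, put $D(a,b) := D_{i(a) j(b)}$ and $(M\partial)_k := \sum_{k'} M_{kk'} \partial_{k'}$, and define
\begin{equation} R(t,\bar u,\bar v,M) := \Bigg( \sum_{a=1}^p \sum_{b=1}^q \sum_{|\alpha| = D(a,b)} \frac{|\bar u^a(t) \cdot (M\partial)^\alpha \bar v^b(t)|^2}{\alpha!} \Bigg)^{1/2}. \label{Rdef} \end{equation}
The signs and the order of the vectors, which are fixed in \cite{G}, have no effect on $R$.

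\begin{definition}
A function $f$ on an open subset of $\R^d$ is Nash of complexity at most $K$ if it is a component of a real analytic map $F$ into some $\R^n$ which solves a polynomial system $P(t,F(t)) = 0$, where $P = (P_1,\ldots,P_n)$ satisfies $\prod_l \deg P_l \leq K$ and $\det \partial_y P(t,F(t))$ does not vanish identically on any nonempty open set.

A form is Nash of complexity at most $K$ if its coordinates in some basis are. A family of subspaces is Nash of complexity at most $K$ if $\Omega$ is covered by the domains of boundedly many local parametrizations which are Nash of complexity at most $K$. The bound on their number is a fixed function of the dimensions, and $K \geq 2$ throughout.
\end{definition}

\begin{theorem} \label{main}
Suppose that $(U_0,V)$ has a block decomposition such that
\begin{itemize}
\item[\textup{(N)}] whenever $D_{ij} > 0$, at least one of the families $U_i$, $V_j$ is Nash of complexity at most $K$.
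\end{itemize}
Let $w \geq 0$ be measurable and let $\sigma > 0$. Assume that
\begin{equation} |\det M|^\sigma w(t)^\sigma \leq R(t,\bar u,\bar v,M) \label{hyp} \end{equation}
for every $t \in \Omega$, all adapted factorizations near $t$, and every invertible $M$. Then
\begin{equation} \int_\Omega \frac{w(t) \, dt}{\|u(t)\|_\omega^{1/(p\sigma)}} \leq C K^C \label{concl} \end{equation}
for every basis $\omega$ with $|\det \omega| = 1$, where $C$ depends only on $p$, $q$, $d$, and the $D_{ij}$.
\end{theorem}

This is Theorem 1 of \cite{G} with one necessary correction. The statement printed there assumes, in place of (N), only that $u$ is Nash of complexity at most $K$. \emph{In that literal form it is false}: Section \ref{examplesec} gives a counterexample with polynomial $u$ in which (N) fails for just one pair $(i,j)$.

The proof in \cite{G} does use more than the printed hypothesis. It takes Nash frames of $V$ from Lemma 3 of that paper, which rests on Corollary 4 there, and the corollary assumes that the $V_j$ are Nash. Likewise Theorem 4 of \cite{G}, through which the applications pass, assumes that the whole block decomposition is Nash. Either assumption implies (N). Theorem \ref{main} thus contains the result as it is proved and used in \cite{G}, with the same dependence of constants. When $m_* = 0$ it also gives the printed statement verbatim, since $U_0$ is Nash whenever $u$ is.

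\subsection{Notation and Summary}

Fix a basis $\omega$ with $|\det \omega| = 1$, and use it and its dual basis to identify both $V$ and $V^*$ with Euclidean $\R^q$. The pairing becomes the dot product, orthonormal bases have determinant $\pm 1$, and $\|u(t)\|_\omega$ is the volume of the parallelepiped spanned by $u^1(t),\ldots,u^p(t)$. The letter $C$ denotes constants depending only on $p$, $q$, $d$, and $N := \max\{1,\max_{i,j} D_{ij}\}$. In particular they do not depend on $\omega$.

Section \ref{toolsec} treats osculating spaces and Nash functions, Section \ref{proofsec} proves Theorem \ref{main}, and Section \ref{examplesec} contains the counterexample. Apart from linear algebra and calculus, the proof uses only the area formula and B\'ezout's theorem, both stated in Section \ref{nashsec}.

\section{Preparatory Tools}
\label{toolsec}

\subsection{Osculating Spaces}

Let $S(t)$ be a smooth family of $r$-dimensional subspaces with local parametrization $s$. As $\eta$ runs over the standard basis of $\Lambda^{r-1} \R^q$, the vectors $\iota_\eta s(t)$ span $S(t)$; call them the \emph{generators} of $S$. Each of their coordinates is zero or, up to sign, a coordinate of $s$. A \emph{section} of $S$ is a locally defined smooth function $f$ with $f(t) \in S(t)$. Every section is locally a combination of generators with smooth coefficients.

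The $k$-th osculating space is
\[ S^k(t) := \vecspan \{ \partial^\gamma f(t) : |\gamma| \leq k, \ f \text{ a section of } S \}, \qquad S^{-1}(t) := \{0\}. \]
By the product rule, it suffices to let $f$ run over the generators. Let $\Pi_k(t)$ be the orthogonal projection onto $S^k(t)$. Where $\dim S^k$ is constant, one can locally choose a matrix $Y(t)$ whose columns are derivatives of generators, of order at most $k$, and form a basis of $S^k(t)$. Then
\begin{equation} \Pi_k = Y (Y^T Y)^{-1} Y^T. \label{proj} \end{equation}
On such a set, therefore, $\Pi_k$ is smooth and first derivatives of sections of $S^k$ lie in $S^{k+1}$.

\begin{lemma} \label{chain}
Let $D \geq 1$ and suppose that $S^0,\ldots,S^{D-1}$ have constant dimension near $t$. If $f$ is a section of $S$, $X_1,\ldots,X_D$ are constant vector fields, and $\xi \perp S^{D-1}(t)$, then at $t$
\[ \xi \cdot X_D \cdots X_1 f = \xi \cdot (X_D \Pi_{D-1}) \cdots (X_1 \Pi_0) f. \]
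\end{lemma}
\begin{proof}
Put $f_k := X_k \cdots X_1 f$ and $g_k := (I - \Pi_{k-1}) f_k$, so that $g_0 = f$. Let $k < D$. Since $f_k - g_k$ is a section of $S^{k-1}$, its derivatives lie in $S^k$, whence $g_{k+1} = (I - \Pi_k) X_{k+1} g_k$. Since $g_k$ is a section of $S^k$, differentiating the identity $g_k = \Pi_k g_k$ gives
\[ g_{k+1} = (I - \Pi_k) X_{k+1} g_k = (X_{k+1} \Pi_k) g_k. \]
Iterate, and note that $\xi \cdot f_D(t) = \xi \cdot g_D(t)$.
\end{proof}

The next lemma restates \eqref{block} in these terms; compare \cite[Proposition 7]{G}.

\begin{lemma} \label{transfer}
In a block decomposition, with $D := D_{ij}$, one has $U_i(t) \perp V_j^{D-1}(t)$ and $V_j(t) \perp U_i^{D-1}(t)$. If $f$ and $g$ are sections of $U_i$ and $V_j$ and $|\alpha| = D$, then
\[ f \cdot (M\partial)^\alpha g = (-1)^D \, \big( (M\partial)^\alpha f \big) \cdot g. \]
\end{lemma}
\begin{proof}
For $\xi \in U_i(t)$ and $|\gamma| < D$, \eqref{block} gives $\xi \cdot \partial^\gamma \iota_\eta v_j(t) = \pm \eta \cdot \iota_\xi \partial^\gamma v_j(t) = 0$. This is the first orthogonality, and the second is symmetric. By Taylor's theorem it follows that
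\[ f(s) \cdot g(s+z) = Q_s(z) + O(|z|^{D+1}) \]
locally uniformly in $s$, where $Q_s$ is a homogeneous polynomial of degree $D$ depending smoothly on $s$. Taking $s = t$ and $s = t-z$ shows that $f(t) \cdot g(t+z)$ and $f(t-z) \cdot g(t)$ differ by $O(|z|^{D+1})$. Apply $(M\partial_z)^\alpha$ at $z = 0$.
\end{proof}

\subsection{Nash Functions}
\label{nashsec}

The closure properties in the next lemma are standard and also appear in \cite[Section 2.2]{G}.

\begin{lemma} \label{closure}
If $f$ and $g$ are Nash of complexity at most $K$ and $a,b \in \R$, then $af + bg$, $fg$, $f/g$ (on the set where $g \neq 0$), and $\partial_k f$ are Nash of complexity at most $K^3$.
\end{lemma}
\begin{proof}
Join the systems for $f$ and $g$, using separate unknowns, and let $y_1$ and $y_2$ be the unknowns representing $f$ and $g$. Add an unknown $z$ and one of the equations $z = ay_1 + by_2$, $z = y_1 y_2$, $z y_2 = y_1$. The Jacobian determinant is multiplied by $1$, $1$, or $g$, and the product of the degrees is at most $2K^2 \leq K^3$. For the derivative, start from the system $P$ for $f$ and add unknowns $z \in \R^n$ and equations $\partial_{t_k} P + (\partial_y P) z = 0$, which are solved by $z = \partial_k F$. The Jacobian determinant is squared, and the product of the degrees is at most $K^2$.
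\end{proof}

\begin{lemma} \label{pieces}
Let $S$ be a Nash family of complexity at most $K$ and let $0 \leq k < N$. Up to a null set, $\Omega$ is covered by at most $C$ open sets, on each of which $\dim S^k$ is constant and the entries of $\Pi_k$ are Nash of complexity at most $K^C$.
\end{lemma}
\begin{proof}
It suffices to work on the domain of one Nash parametrization. By Lemma \ref{closure}, the generators and their derivatives of order at most $k$ have coordinates of complexity at most $K^C$. This bound is independent of $\omega$, because a change of basis only forms linear combinations with constant coefficients. For each of the boundedly many matrices $Y$ whose columns are a subfamily of these vectors, let $\Omega_Y$ be the interior of the set where the columns form a basis of $S^k(t)$. By \eqref{proj}, Cramer's rule, and Lemma \ref{closure}, $\Omega_Y$ has the required properties.

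On each of the countably many components of the domain, choose $Y$ with as many columns as possible subject to $\det Y^T Y \not\equiv 0$. Then $\Omega_Y$ contains every point of that component where $\det Y^T Y \neq 0$. By analyticity, this is almost every point.
\end{proof}

Two classical results are needed now. The \emph{area formula} \cite[Theorem 3.2.3]{federer} states that, for $G \subset \R^d$ open and $f : G \to \R^d$ of class $C^1$,
\[ \int_G |\det Df| \, dt = \int_{\R^d} \# f^{-1}(c) \, dc. \]
\emph{B\'ezout's theorem} \cite[Section 11.5]{bcr} states that, for a system of $n$ real polynomial equations in $n$ unknowns, the number of real solutions with invertible Jacobian matrix is at most the product of the degrees.

\begin{lemma} \label{area}
If $\Omega_0 \subset \R^d$ is open and the components of $f : \Omega_0 \to [-1,1]^d$ are Nash of complexity at most $K$, then $\int_{\Omega_0} |\det Df| \, dt \leq (2K)^d$.
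\end{lemma}
\begin{proof}
Joining the $d$ systems gives one system $P(t,F(t)) = 0$, with product of degrees at most $K^d$, such that $f = \pi F$ for a coordinate projection $\pi$. Let $G$ be the open set where both $\det \partial_y P(t,F(t))$ and $\det Df(t)$ are nonzero. The first determinant is analytic and so vanishes only on a null set. Hence it suffices to integrate over $G$.

If $t \in G$ and $f(t) = c$, then $(t,F(t))$ solves the square system $P(t,y) = 0$, $\pi y = c$. The Jacobian matrix there is invertible: a vector $(\dot t, \dot y)$ in its kernel satisfies $\dot y = DF \, \dot t$ and then $Df \, \dot t = \pi \dot y = 0$, so it is zero. By B\'ezout's theorem, $f$ is at most $K^d$-to-one on $G$, and the area formula completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{proofsec}

It is enough to specify adapted factorizations at a single point. Indeed, suppose that two bases satisfy the conditions of Definition 2 at $t$. Extend each vector by projecting it orthogonally onto the moving subspace of its level. Then multiply one vector in each frame by a scalar function, equal to $1$ at $t$, to restore the wedge product and the determinant.

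\subsection{A Pointwise Inequality}

Let $\mathcal S$ be the collection of those families among the $U_i$ and $V_j$ which are Nash of complexity at most $K$. Let
\[ \Phi : \Omega \to [-1,1]^L, \qquad L \leq (p+q) N q^2, \]
be the map which lists all entries of the projections $\Pi_0,\ldots,\Pi_{N-1}$ for every $S \in \mathcal S$. Intersecting the sets provided by Lemma \ref{pieces} gives at most $C$ open sets $\Omega_\nu$ which cover almost all of $\Omega$. On each of them the osculating spaces involved have constant dimension and $\Phi$ is Nash of complexity at most $K^C$. On these sets define
\[ J(t) := \det \big( D\Phi(t)^T D\Phi(t) \big)^{1/2}. \]

\begin{proposition} \label{pointwise}
For every $t \in \bigcup_\nu \Omega_\nu$,
\[ \frac{w(t)}{\|u(t)\|_\omega^{1/(p\sigma)}} \leq (pq e^d)^{1/(2\sigma)} J(t). \]
\end{proposition}
\begin{proof}
Put $\rho := \|u(t)\|_\omega^{1/p}$. By the Gram--Schmidt process, starting from the smallest subspace of each flag, there are adapted factorizations for which the $\bar v^b(t)$ are orthonormal and the $\bar u^a(t)$ are orthogonal and of length $\rho$. Let $A := D\Phi(t)$ and, for $\epsilon > 0$,
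\[ M := (A^T A + \epsilon I)^{-1/2}. \]
The vectors $(M\partial)_l \Phi(t)$ are the columns of $AM$. They have length at most $1$, since $(AM)^T AM = I - \epsilon M^2$. Hence each matrix $(M\partial)_l \Pi_k(t)$ has Hilbert--Schmidt norm, and so operator norm, at most $1$.

It follows that
\[ |\bar u^a(t) \cdot (M\partial)^\alpha \bar v^b(t)| \leq \rho \qquad \text{whenever } |\alpha| = D(a,b). \]
For $D(a,b) = 0$ this is the Cauchy--Schwarz inequality. Otherwise (N) applies. If $V_{j(b)} \in \mathcal S$, use Lemma \ref{chain} with $f = \bar v^b$ and $\xi = \bar u^a(t)$. If $U_{i(a)} \in \mathcal S$, move the derivatives to $\bar u^a$ by Lemma \ref{transfer} and use Lemma \ref{chain} with $f = \bar u^a$ and $\xi = \bar v^b(t)$. In both cases Lemma \ref{transfer} supplies the required orthogonality.

Since $\sum_\alpha 1/\alpha! = e^d$, one has $R \leq (pqe^d)^{1/2} \rho$, and \eqref{hyp} gives
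\[ w(t) \leq (pqe^d)^{1/(2\sigma)} \rho^{1/\sigma} \det (A^T A + \epsilon I)^{1/2}. \]
Let $\epsilon \to 0$.
\end{proof}

\subsection{A Lower Bound for $\sigma$}

The only purpose of the following scaling argument is to make the constant in \eqref{concl} independent of $\sigma$.

\begin{lemma} \label{sigma}
If $w(t) > 0$ for some $t$, then $p < q$ and $\sigma \geq 1/(qd)$.
\end{lemma}
\begin{proof}
In both cases below, $\lambda \to 0^+$ while $t$ and the initial factorizations stay fixed.

Suppose that $p < q$. Any nonzero vector orthogonal to $U_0(t)$ belongs to a basis adapted to the $V_j(t)$, so one may assume that $\bar v^{b_0}(t) \perp U_0(t)$ for some $b_0$. Multiply $\bar v^{b_0}$ by $\lambda^{1-q}$, multiply the other $\bar v^b$ by $\lambda$, and take $M = \lambda^q I$. Every pairing in \eqref{Rdef} is then $O(\lambda)$, because those with $b = b_0$ either vanish or contain a derivative. Thus \eqref{hyp} gives $\lambda^{qd\sigma} w(t)^\sigma = O(\lambda)$, which forces $qd\sigma \geq 1$.

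Suppose that $p = q$. Any two flags in a vector space have a common adapted basis (the Bruhat decomposition). Applying this to the flags $U_i(t)$ and $V_j(t)^\perp$, and taking the dual basis, gives adapted factorizations such that $\bar u^a(t) \cdot \bar v^b(t) \neq 0$ exactly when $a = b$. If $i(a) \leq i(b)$, then $U_{i(a)}(t)$ contains $\bar u^b(t)$ and is not orthogonal to $V_{j(b)}(t)$, so $D(a,b) = 0$. In other words, $D(a,b) > 0$ implies $i(a) - i(b) \geq 1$.

Let $\mu$ be the mean of the numbers $i(a)$. Multiply $\bar u^a$ by $\lambda^{i(a) - \mu}$, multiply $\bar v^b$ by $\lambda^{\mu - i(b)}$, and take $M = \lambda^{-1/N} I$. Pairings of order zero are unchanged. The others are multiplied by $\lambda^{i(a) - i(b) - D(a,b)/N} \leq 1$. So $R$ stays bounded while $\det M \to \infty$, and \eqref{hyp} gives $w(t) = 0$, a contradiction.
\end{proof}

\subsection{Conclusion of the Proof}

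\begin{proof}[Proof of Theorem \ref{main}]
If $w \equiv 0$ there is nothing to prove, so $1/\sigma \leq qd$ by Lemma \ref{sigma}. The Cauchy--Binet formula gives $J \leq \sum_{E} |\det D\Phi_E|$, where $\Phi_E$ runs over the $\binom{L}{d}$ selections of $d$ components of $\Phi$. By Proposition \ref{pointwise} and Lemma \ref{area},
\[ \int_\Omega \frac{w(t) \, dt}{\|u(t)\|_\omega^{1/(p\sigma)}} \leq (pqe^d)^{qd/2} \sum_\nu \sum_E \int_{\Omega_\nu} |\det D\Phi_E| \, dt \leq C K^C. \qedhere \]
\end{proof}

\section{An Example}
\label{examplesec}

The following example shows that Nash regularity of $u$ cannot replace (N).

\begin{proposition}
Let $d = 3$, $p = 2$, $q = 4$, and $\Omega = \R^3$. There are a polynomial form $u$ and a real analytic block decomposition such that \eqref{hyp} holds with $w \equiv 1$ and $\sigma = 1/4$, but the integral in \eqref{concl} diverges.
\end{proposition}
\begin{proof}
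Write $c := \cos t_3$ and $s := \sin t_3$, and set
\begin{align*}
u^1 & := (1,0,t_1,t_2), & u^2 & := (0,1,-t_2,t_1), & h & := c u^1 + s u^2, \\
v^1 & := (c,s,0,0), & v^2 & := (-s,c,0,0), \\
v^3 & := (-t_1,t_2,1,0), & v^4 & := (-t_2,-t_1,0,1).
\end{align*}
Then $\det(v^1,\ldots,v^4) = 1$. Define
\[ U_1 := \R h, \qquad V_1 := \vecspan\{v^2,v^3,v^4\} = U_1^\perp, \qquad V_2 := \vecspan\{v^3,v^4\} = U_0^\perp. \]
When $D_{ij} = 1$, condition \eqref{block} says only that $U_i \perp V_j$. These spaces therefore form a block decomposition with
\[ \begin{bmatrix} D_{00} & D_{01} & D_{02} \\ D_{10} & D_{11} & D_{12} \end{bmatrix} = \begin{bmatrix} 0 & 0 & 1 \\ 0 & 1 & 1 \end{bmatrix}. \]
The form $u$ and the families $U_0$ and $V_2$ are Nash of complexity at most $2$, so (N) holds for every pair other than $(1,1)$.

Ordered by level, arbitrary adapted factorizations have the form
\begin{gather*}
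\bar u^1 = x u^1 + y u^2, \qquad \bar u^2 = \kappa h, \\
\bar v^1 \in \beta_1 v^1 + V_1, \qquad \bar v^2 \in \beta_2 v^2 + V_2, \qquad \bar v^3 \wedge \bar v^4 = \beta_3 \, v^3 \wedge v^4,
\end{gather*}
for smooth coefficients with $|\kappa (xs - yc)| = 1$ and $|\beta_1 \beta_2 \beta_3| = 1$. In particular $\kappa^2 (x^2 + y^2) \geq 1$. Consider the scalar $\theta_0 := \bar u^2 \cdot \bar v^1 = \kappa \beta_1$ and the $1$-forms
\[ \theta_1 := \bar u^2 \cdot d\bar v^2, \qquad \theta_2 := \bar u^1 \cdot d \bar v^3, \qquad \theta_3 := \bar u^1 \cdot d \bar v^4. \]
Derivatives of the coefficients make no contribution, since $U_1 \perp V_1$ and $U_0 \perp V_2$. Direct computation gives
\[ h \cdot dv^2 = -dt_3, \qquad \bar u^1 \cdot dv^3 = -x \, dt_1 + y \, dt_2, \qquad \bar u^1 \cdot dv^4 = -y \, dt_1 - x \, dt_2. \]
Hence $\theta_1 \equiv -\kappa \beta_2 \, dt_3$ modulo $dt_1$ and $dt_2$, while $\theta_2 \wedge \theta_3 = \beta_3 (x^2 + y^2) \, dt_1 \wedge dt_2$. Regarding the $1$-forms as column vectors, one obtains
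\[ |\theta_0| \, |\det(\theta_1,\theta_2,\theta_3)| = \kappa^2 (x^2 + y^2) \geq 1. \]
The number $\theta_0$ and the entries of each $M\theta_k$ are among the pairings in \eqref{Rdef}. Hadamard's inequality therefore gives
\[ |\det M| \leq |\theta_0| \, |M\theta_1| \, |M\theta_2| \, |M\theta_3| \leq R^4, \]
which is \eqref{hyp} with $w \equiv 1$ and $\sigma = 1/4$. For the standard basis, however, $\|u(t)\|_\omega = 1 + t_1^2 + t_2^2$, and
\[ \int_{\R^3} \frac{dt_1 \, dt_2 \, dt_3}{(1 + t_1^2 + t_2^2)^2} = \infty. \qedhere \]
\end{proof}

\section{Concluding Remarks}

\begin{itemize}
\item The failure in Section \ref{examplesec} is not caused by the unbounded domain. Taking $c = \cos \lambda t_3$ and $s = \sin \lambda t_3$ with $\lambda > 0$ leaves $u$ unchanged and allows $w \equiv \lambda$. So there is no bound in terms of the complexity of $u$ even on the unit cube.
\item The proof of Proposition \ref{pointwise} uses no algebraicity. It applies to any smooth block decomposition on an open set where the osculating spaces have constant dimension, with $\mathcal S$ any collection containing $U_i$ or $V_j$ whenever $D_{ij} > 0$. Nash regularity serves only to make such sets exhaust $\Omega$ up to measure zero and to bound $\int J$.
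\item The applications to Radon-like transforms in \cite{G} use Nash block decompositions and are unaffected by the counterexample. Theorem \ref{main} can be substituted in them directly. The invariant theory developed in \cite{G} remains the means of verifying \eqref{hyp} in practice.
\end{itemize}

\end{document}
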